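\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qu}[thm]{Question}

\title{On higher-order Weierstrass points with prescribed gap sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
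The orders to which holomorphic $q$-differentials vanish at a point of a genus $g$ curve are recorded by a partition $P$, and the pointed curves with a given $P$ are expected to have codimension $|P|$ in $\cm_{g,1}$. This can happen only if $|P|\le 3g-2$ and $P$ fits in a square of side $g$. We prove that for all $q\ge2$ and large $g$ it does happen, on at least one component, whenever $|P|\le(3-\varepsilon)g$ and $P$ fits in a square of side $\min(1-\varepsilon,\delta q)\,g$, where $\delta>0$ depends only on $\varepsilon$. Thus for every $q\ge 2$ almost all gap sequences of weight at most $(3-\varepsilon)g$ occur, and for large $q$ the two necessary conditions are asymptotically sufficient. We also determine exactly which gap sequences of weight at most $g$ occur, for all $q\ge2$ and $g\ge3$.
\end{abstract}

\section{Introduction}\label{intro}

We work over $\CC$. Curves are projective, and are smooth unless they are called nodal. The letter $q$ denotes an integer at least $2$, and $s=2q-1$.

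Let $p$ be a point on a curve $C$ of genus $g\ge2$. The nonzero sections of $\omega_C^q$ vanish at $p$ to exactly $s(g-1)$ different orders. In decreasing order these are
\begin{equation}\label{orders}
s(g-1)+P_i-i\qquad(1\le i\le s(g-1))
\end{equation}
for a unique partition $P=(P_1\ge P_2\ge\cdots)$, which we call the \emph{type} of $(C,p)$. The type carries the same information as the classical $q$-gap sequence. Its size $|P|$ is the \emph{weight} of $p$, and $p$ is a \emph{Weierstrass point of order $q$} if the weight is positive.

Let $\cw^q_g(P)\subseteq\cm_{g,1}$ be the locus of pointed curves of type $P$. Each of its components has dimension at least $3g-2-|P|$. We say that $P$ is \emph{dimensionally proper in genus $g$} if there is a component of exactly this dimension. This paper concerns the higher-order form of Hurwitz's problem on gap sequences: which partitions occur, and which are dimensionally proper? Our main theorem is as follows.

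\begin{thm}\label{main}
For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $g_0$ with the following property. Let $q\ge2$ and $g\ge g_0$. If $|P|\le(3-\varepsilon)g$ and the Young diagram of $P$ fits in a square of side $\min(1-\varepsilon,\delta q)\,g$, then $P$ is dimensionally proper in genus $g$.
\end{thm}

A dimensionally proper partition satisfies $|P|\le3g-2$, and every type fits in a square of side $g$. So the constants $3$ and $1$ cannot be increased, and for $q\ge1/\delta$ the theorem says that these two necessary conditions are sufficient up to $\varepsilon$. For small $q$ the size of the square is a real restriction, but few partitions violate it: almost all partitions of $n$ fit in a square of side $O(\sqrt n\log n)$ \cite{EL}. This gives the following.

\begin{cor}
Fix $\varepsilon>0$. As $g\to\infty$, the proportion of partitions of $n$ that are dimensionally proper in genus $g$ tends to $1$, uniformly in $q\ge2$ and $n\le(3-\varepsilon)g$.
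\end{cor}

In weight at most $g$ we obtain a complete answer.

\begin{thm}\label{low}
Let $q\ge2$, $g\ge3$ and $|P|\le g$. If $q=2$ and $P$ has at least $g-1$ parts, then $\cw^q_g(P)$ is empty. In all other cases $P$ is dimensionally proper in genus $g$.
\end{thm}

Both theorems are proved by building the diagram of $P$ in stages. At each stage we attach a twice-marked curve, called a \emph{bridge}, at the marked point, and smooth the union by means of limit linear series. Because the line bundle must remain pluricanonical, an elliptic bridge adds only one box. To go further we construct bridges of large genus $h$ that add $3h-3$ boxes, and so use all but two of their $3h-1$ moduli. They are found by a transcendental argument, which combines a computation with the period map and the equidistribution of torsion points.

Section \ref{background} reviews earlier work and lists what remains open. Section \ref{types} collects basic facts about types. Section \ref{limits} defines bridges and proves that they can be smoothed, and section \ref{bridges} constructs them. Theorem \ref{low} is proved in section \ref{lowWeight}, and theorem \ref{main} in section \ref{highWeight}.

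\section{Background and open problems}\label{background}

For ordinary Weierstrass points, the case $q=1$, the non-gaps must form a semigroup. Eisenbud and Harris \cite{EH87} showed that every primitive semigroup of weight at most $g-2$ occurs in the expected codimension. Komeda \cite{Ko} added weight $g-1$, and Pflueger \cite{Pf18} treated non-primitive semigroups using the effective weight.

Less is known for $q\ge2$. Homma and Ohmori \cite{HO} bounded the weight, Lax \cite{La} studied points of weight one, and Cukierman and Fong \cite{CF} studied the divisor of all Weierstrass points of order $q$. Weights have been computed at branch points of superelliptic curves \cite{Sh}. A condition on $P_1$ alone asks for one $q$-differential with a zero of high order, and the dimensions of such loci are known from the theory of strata of differentials \cite{BCGGM,Sc}. On plane quartics the types for $q=2$ come from flexes and sextactic points, and the types for $q=3$ were classified by Kamel and Elshareef \cite{KE}; see also Nawara \cite{Na}. Theorem \ref{low} agrees with these lists. We know of no earlier existence theorem, for $q\ge2$ and arbitrary genus, for partitions of general shape.

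Attaching elliptic curves along torsion points is the method of \cite{EH87}. Pflueger \cite{Pf13} expressed it as an operation on the corners of a Young diagram, for a line bundle that is free to vary; there each elliptic curve adds up to two boxes. Proposition \ref{glue} extends the genus one arguments of \cite[Proposition 5.2]{EH87} and \cite[\S5]{Pf13} to bridges of any genus and to a line bundle that is determined by the curve.

Theorem \ref{main} does not cover partitions with a very long row or column when $q$ is small. The hypothesis involving $\delta q$ enters only through the equidistribution argument of proposition \ref{three}, and we expect that it is unnecessary.

\begin{conj}
Theorem \ref{main} holds with $1-\varepsilon$ in place of $\min(1-\varepsilon,\delta q)$.
\end{conj}

\begin{qu}
Can the bound $(3-\varepsilon)g$ be replaced by $3g-2$?
\end{qu}

\section{Higher-order Weierstrass points}\label{types}

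We identify a partition with its Young diagram. The box in row $i$ and column $j$ has \emph{content} $j-i$. A box is \emph{addable} or \emph{removable} if adding or removing it gives a partition. The addable and removable boxes of one partition have distinct contents.

The type of a pointed curve of genus $g$ fits in a square of side $g$. Indeed, no order of vanishing exceeds $\deg\omega^q=s(g-1)+g-1$, so $P_1\le g$. Also $\omega^q(-np)$ is nonspecial for $n\le s(g-1)-g$, so $P_i=0$ for $i>g$. It follows that for any $R\ge g$ the line bundle
\begin{equation}\label{twist}
\cl_C=\omega_C^q\big((R-s(g-1))p\big)
\end{equation}
has degree $g+R-1$ and exactly $R$ independent sections, whose orders at $p$ are $R+P_i-i$ for $1\le i\le R$.

On a small chart of $\cm_{g,1}$, Taylor expansion at the marked point embeds $H^0(\omega^q)$ in a fixed vector space with a complete flag. This gives a map to a Grassmannian, under which $\cw^q_g(P)$ is the preimage of a Schubert cell of codimension $|P|$. The lower bound $3g-2-|P|$ follows, and so does the next lemma, whose analogue for $q=1$ is used in \cite{EH87}.

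\begin{lemma}\label{shrink}
If $P$ is dimensionally proper in genus $g$, then so is every partition contained in $P$.
\end{lemma}

\begin{proof}
It is enough to treat a partition $P^-$ obtained by removing one box. Work near a point where $\cw^q_g(P)$ has dimension $n=3g-2-|P|$. All nearby types are contained in $P$, so the preimage $Y$ of the closed Schubert variety of $P^-$ is locally $\cw^q_g(P^-)\cup\cw^q_g(P)$. It has dimension at least $n+1$. Inside $Y$, the locus $\cw^q_g(P)$ is the zero set of the Pl\"ucker coordinate indexed by $P^-$. Hence $Y$ has dimension exactly $n+1$, and its general points have type $P^-$.
\end{proof}

\section{Limits of higher-order Weierstrass points}\label{limits}

We use limit linear series in the following form. The theory is due to Eisenbud and Harris \cite{EH86}, and the scheme $G$ below is Osserman's.

\begin{thm}[{\cite[Theorem 5.3 and \S6]{Os}}]\label{lls}
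Let $(X,b)$ be a stable pointed curve of genus $g$, consisting of smooth curves $C$ and $B\ni b$ that meet at one node. Let $\cx\to\Delta$ be a versal deformation, with $\dim\Delta=3g-2$. Fix $r$, $d$ and a vanishing sequence of total ramification $w$. After an \'etale base change there is a projective $\Delta$-scheme $G$ with the following properties.
\begin{enumerate}
\item Its points over a smooth fiber are the $\fg^r_d$s with at least the given vanishing at $b$.
\item A point over a nodal fiber determines a $\fg^r_d$ on each component (its aspects), with at least the given vanishing at $b$, whose vanishing sequences at the node satisfy $a^C_i+a^B_{r-i}\ge d$. Each such pair with equality for all $i$ (a refined limit series) comes from exactly one point of $G$.
\item The dimension of $G$ at each point is at least $\dim\Delta+g-(r+1)(g-d+r)-w$.
\item The underlying line bundle, normalized to have degree $0$ on $C$, defines a morphism from $G$ to the relative Picard scheme. Orders of vanishing at $b$, and at the node along the nodal locus, are upper semicontinuous on $G$.
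\end{enumerate}
\end{thm}

Fix an integer $t\ge2$, the genus of the curve to which a bridge is to be attached. For a curve $B$ of genus $h\ge1$ with distinct points $a,b$, and for $c\in\ZZ$, put
\[
T_c=\omega_B^q\big(-s(h-1)b\big)\otimes\co_B\big((st+c)(a-b)\big).
\]
This line bundle has degree $h-1$. Roughly, $B$ adds a box of content $c$ when $T_c$ is effective.

A \emph{strip} is a set of $k\ge1$ consecutive boxes in one row or one column; a single box counts as horizontal. Let $c$ be the content of its first (leftmost or top) box. The \emph{flanking contents} of the strip are $c-1$ and $c+k$ if it is horizontal, and $c+1$ and $c-k$ if it is vertical. To a strip $S$ we attach the following line bundle of degree $h-k$:
\[
A_S=\begin{cases}T_c\big(-(k-1)b\big)&\text{if $S$ is horizontal,}\\
\omega_B\otimes T_c^{-1}\big(-(k-1)b\big)&\text{if $S$ is vertical.}\end{cases}
\]
By Serre duality, in either case $T_e$ is non-effective for both flanking contents $e$ if and only if
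\begin{equation}\label{flank}
h^0\big(A_S(ka-b)\big)=h^0\big(A_S(kb-a)\big)=0.
\end{equation}

\begin{defn}
Let $P\subseteq P'$ be partitions such that the connected components of $P'\setminus P$ (with boxes joined along edges) are strips. The \emph{test contents} are the flanking contents of these strips, the contents of the removable boxes of $P$, and the contents of the addable boxes of $P'$. We call $(B,a,b)$ a \emph{bridge from $P$ to $P'$}, relative to $t$, if the following hold.
\begin{enumerate}
\item[(B1)] Each $A_S$ is effective, and the locus in $\cm_{h,2}$ where this holds has codimension $|P'|-|P|$ at $(B,a,b)$.
\item[(B2)] $h^0(T_e)=0$ for every test content $e$.
\end{enumerate}
\end{defn}

\begin{prop}\label{glue}
If $P$ is dimensionally proper in genus $t$, and there is a bridge of genus $h$ from $P$ to $P'$ relative to $t$, then $P'$ is dimensionally proper in genus $t+h$.
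\end{prop}

\begin{proof}
Put $g=t+h$, $\nu_i=P_i-i$ and $\nu'_i=P'_i-i$. Choose a point $(C,p)$ at which $\cw^q_t(P)$ has dimension $3t-2-|P|$, and form $X$ by gluing $p$ to the point $a$ of the bridge.

Some $T_e$ is non-effective by (B2). Since the Jacobian is compact, the bundles $T_{e-n}$ return arbitrarily close to $T_e$ for arbitrarily large $n$. So we can choose $R\ge g$, larger than the number of parts of $P'$, with $h^0(T_{-R})=0$. Apply theorem \ref{lls} with $r=R-1$, $d=g+R-1$ and vanishing orders $R+\nu'_i$ at $b$. The bundle $\omega^q((R-s(g-1))b)$ on the smooth fibers extends to a section of the relative Picard scheme. Its aspects on a nodal fiber are
\[
\cl_C(hp)\qquad\text{and}\qquad \cl_B=\omega_B^q\big(2qt\,a+(R-s(g-1))b\big),
\]
where $\cl_C$ is as in (\ref{twist}) for genus $t$. Let $H\subseteq G$ be the preimage of this section. It is locally cut out by $g$ equations, so its dimension is everywhere at least $3g-2-|P'|$.

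\emph{A point of $H$ over $X$.} On $C$ take $H^0(\cl_C)\subseteq H^0(\cl_C(hp))$, whose orders at $p$ are $h+R+\nu_i$. To obtain a refined limit series we need a subspace $V\subseteq H^0(\cl_B)$ whose orders at $a$ are $t-1-\nu_i$. These numbers are nonnegative because $P_1\le t$.

Divide the rows $1,\dots,R$ into intervals. The rows meeting a given strip form one interval, and the rows meeting no strip are divided into maximal runs of consecutive rows of equal length. For an interval $I=\{i,\dots,j\}$ put
\[
L_I=\cl_B\big(-(t-1-\nu_i)a-(R+\nu'_j)b\big).
\]
We claim that
\begin{equation}\label{block}
h^0(L_I)=|I|,\qquad h^0\big(L_I(-|I|a)\big)=h^0\big(L_I(-|I|b)\big)=0.
\end{equation}
For a horizontal strip we have $|I|=1$ and $L_I=A_S$. For a vertical strip we have $|I|=k$ and $L_I=\omega_B\otimes A_S^{-1}$. In both cases (\ref{block}) follows from the effectivity of $A_S$, from (\ref{flank}), and from Riemann-Roch. For a run we have
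\[
L_I=T_{\nu_i+1}(|I|b)=T_{\nu_j}(|I|a).
\]
By maximality of the run, $\nu_i+1$ is the content of an addable box of $P'$, and $\nu_j$ is either $-R$ or the content of a removable box of $P$. So both bundles $T$ are non-effective, which gives (\ref{block}).

By (\ref{block}), the subspace $H^0(L_I)\subseteq H^0(\cl_B)$ has orders exactly $t-1-\nu_l$ at $a$ and $R+\nu'_l$ at $b$, for $l\in I$. Therefore $V=\bigoplus_IH^0(L_I)$ has the required orders at $a$, and has orders exactly $R+\nu'_l$ at $b$. This defines a point $\xi\in H$.

\emph{The dimension of $H$ at $\xi$.} Consider a point of $H$ near $\xi$ that lies over a nodal curve $\tilde C\cup\tilde B$. By semicontinuity it is refined, with the same orders at the node as $\xi$. Its $\tilde C$-aspect vanishes to order at least $h$ at the node, so it equals $H^0(\cl_{\tilde C})$, and $\tilde C$ has type $P$ at the node. In its $\tilde B$-aspect, the sections of order at least $t-1-\nu_i$ at $a$ form a space of dimension $R-i+1$, and those of order at least $R+\nu'_j$ at $b$ form a space of dimension at least $j$. So this aspect meets $H^0(L_I)$ in dimension at least $|I|$. The vanishing statements in (\ref{block}) are open conditions and give $h^0(L_I)\le|I|$. Hence the aspect is again $\bigoplus_IH^0(L_I)$, and every $A_S$ is effective on $\tilde B$.

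Thus near $\xi$ the part of $H$ over nodal curves maps injectively to a locus of dimension
\[
(3t-2-|P|)+(3h-1-|P'|+|P|)=3g-3-|P'|.
\]
The nodal curves form a divisor in $\Delta$. It follows that $H$ has dimension exactly $3g-2-|P'|$ at $\xi$, and that it has points over smooth curves arbitrarily near $\xi$. These curves have type exactly $P'$, by semicontinuity. Over smooth curves the series in $H$ are complete, so there $H$ maps properly and bijectively onto the locus where the type contains $P'$. The proposition follows.
\end{proof}

\section{Elliptic bridges and bridges of higher genus}\label{bridges}

\begin{lemma}\label{elliptic}
Suppose that $P$ is dimensionally proper in genus $t\ge2$. Then it is dimensionally proper in genus $t+1$. So is any partition $P'$ obtained by adding one box, provided that $q\ge3$ or the box is not in row $t+1$. In all cases $P'$ is dimensionally proper in genus $t+2$.
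\end{lemma}

\begin{proof}
For $h=1$ we have $T_e=\co_B((st+e)(a-b))$. Since $P$ fits in a square of side $t$, the test contents satisfy $|e|\le t+1$, and so $st+e>0$. Taking $a-b$ of infinite order gives a bridge from $P$ to $P$.

Now let the new box have content $c$, and take $a-b$ of order exactly $n=st+c$. This is a condition of codimension one, so (B1) holds. We have $c\ge-t$, and $c\ge1-t$ if $s=3$. Hence $0<st+e<2n$ for all test contents $e$. No test content equals $c$, so (B2) holds. The last assertion follows by applying the first two in turn.
\end{proof}

For the rest of this section fix $n\ge3$ and put $h=(n+1)(n+2)/2$. We will construct bridges of genus $h$ that add three strips of $h-1$ boxes each. The algebraic input is that three general holomorphic differentials generate the quadratic differentials of a non-hyperelliptic curve \cite{Gi}. We need this for only one curve, and give a proof using the hard Lefschetz theorem as in \cite{St}.

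\begin{lemma}\label{koszul}
There are a curve $B_0$ of genus $h$, differentials $\beta_0,\beta_1,\beta_2\in H^0(\omega_{B_0})$ and points $p_0,p_1,p_2\in B_0$ with the following property. If $\psi_j\in H^0(\omega_{B_0}(-p_j))$ and $\sum\psi_j\beta_j=0$, then all $\psi_j$ are zero.
\end{lemma}

\begin{proof}
The ring $\CC[x_0,x_1,x_2]/(x_0^n,x_1^n,x_2^n)$ is the cohomology ring of $(\PP^{n-1})^3$. By hard Lefschetz, multiplication by $(x_0+x_1+x_2)^{n+3}$ maps its part of degree $n-3$ onto its part of degree $2n$. The same then holds for a general form of degree $n+3$. Let $B_0$ be the plane curve defined by such a form, so that $\omega_{B_0}=\co(n)$, and let $\beta_j=x_j^n$.

The map $H^0(\omega)^3\to H^0(\omega^2)$ given by the $\beta_j$ is then surjective. Its kernel has dimension $3$, so it consists of the Koszul relations. On this kernel the three conditions $\psi_j(p_j)=0$ have determinant
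\[
\beta_2(p_0)\beta_0(p_1)\beta_1(p_2)-\beta_1(p_0)\beta_2(p_1)\beta_0(p_2),
\]
which is nonzero for general points.
\end{proof}

Let $\{B_u\}_{u\in U}$ be the Kuranishi family of $B_0$ over a small ball of dimension $3h-3$. Choose a section $b$ through a point of $B_0$ that is not an ordinary Weierstrass point. A symplectic basis of homology gives normalized differentials and a period matrix $\tau(u)$. Let $\varphi(u,p)\in\CC^h$ be the vector of integrals of these differentials from $b$ to a point $p$ of the universal cover $\tilde B_u$. Let $Z$ be the complex manifold of tuples $(u,p_0,p_1,p_2)$ with $p_j\in\tilde B_u$. It has dimension $3h$.

Any function $f:Z\to\CC^h$ can be written uniquely as $f'+\tau f''$ with $f'$ and $f''$ real. Its \emph{Betti coordinates} are $\hat f=(f',f''):Z\to\RR^{2h}$. The operation $f\mapsto\hat f$ is $\RR$-linear, and it identifies every Jacobian in the family with the torus $\TT=(\RR/\ZZ)^{2h}$. The next lemma deduces the rank of a Betti map from the derivative of the period map, a principle developed in general by Andr\'e, Corvaja and Zannier \cite{ACZ}.

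\begin{lemma}\label{betti}
For $j=0,1,2$ let $f_j=\pm\varphi(u,p_j)+\gamma_j(u)$, where $\gamma_j:U\to\CC^h$ is holomorphic. Then $(\hat f_0,\hat f_1,\hat f_2):Z\to\RR^{6h}$ is a local diffeomorphism at $(0,p_0,p_1,p_2)$ for all $(p_0,p_1,p_2)$ in a dense open subset of $\tilde B_0^3$.
\end{lemma}

\begin{proof}
We have $df'+\tau\,df''=df-d\tau\cdot f''$. So we must show that the complex linear map
\begin{equation}\label{linear}
(\dot u,\dot p_0,\dot p_1,\dot p_2)\longmapsto\big(\partial_uf_j(\dot u)-d\tau(\dot u)\beta_j+\partial_pf_j(\dot p_j)\big)_{j=0,1,2}
\end{equation}
is invertible when $\beta_j=f''_j$. First regard $\beta_0,\beta_1,\beta_2\in\CC^h$ as independent variables. The determinant $D(p,\beta)$ of (\ref{linear}) at $u=0$ is holomorphic in $p\in\tilde B_0^3$, and is a polynomial in $\beta$. Its part of degree $3h-3$ is the determinant of (\ref{linear}) with the terms $\partial_uf_j$ omitted.

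Identify $\CC^h$ with $H^0(\omega_{B_0})$ by the normalized basis. By the standard formula for the derivative of the period map, ${}^t\psi\,d\tau(\dot u)\beta$ is a fixed nonzero multiple of the pairing of $\dot u$ with the quadratic differential $\psi\beta$. So a covector $(\psi_0,\psi_1,\psi_2)$ kills the image of the truncated map exactly when $\sum\psi_j\beta_j=0$ and $\psi_j(p_j)=0$ for all $j$. By lemma \ref{koszul}, $D$ is not identically zero.

For $p,p^*\in\tilde B_0^3$ put
\[
\beta_j(p,p^*)=(2i\operatorname{Im}\tau)^{-1}\big(f_j(p_j)-\overline{f_j(p^*_j)}\big),
\]
so that $\beta_j(p,p)=f''_j$. Suppose that $D(p,\beta(p,p))=0$ for all $p$. The function $D(p,\beta(p,p^*))$ is holomorphic in $p$ and antiholomorphic in $p^*$, and it vanishes on the diagonal. Hence it vanishes identically. Now fix $p$ and move each $p^*_j$ by deck transformations. Then $f_j(p^*_j)$ runs through a coset of the period lattice, which is Zariski dense in $\CC^h$. So the polynomial $D(p,\cdot)$ is zero for every $p$, a contradiction. Thus $D(p,\beta(p,p))$ is a nonzero real analytic function of $p$, and the lemma follows.
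\end{proof}

Say that a list of integers is \emph{$Q$-independent modulo $m$} if it satisfies no linear relation modulo $m$ whose coefficients lie in $[-Q,Q]$ and are not all zero.

\begin{prop}\label{three}
Given $h$ as above and $K\ge1$, there is an integer $Q\ge h$ such that the following holds for all $q\ge2$, $t\ge Q$ and $m\ge1$. Let $P\subset P'$, where $P$ fits in a square of side $t$ and $P'$ fits in a square of side $st/Q$. Suppose that the components of $P'\setminus P$ are $l\le3$ strips of $h-1$ boxes each, whose first boxes have contents $c_1,\dots,c_l$. Suppose also that there is a nonempty set $\ce$ of at most $K$ residues modulo $m$ such that
\begin{enumerate}
\item every test content that is not a flanking content has its residue in $\ce$, and
\item for each $e\in\ce$, the list $1,\ c_2-c_1,\ \dots,\ c_l-c_1,\ e-c_1$ is $Q$-independent modulo $m$.
\end{enumerate}
Then there is a bridge of genus $h$ from $P$ to $P'$ relative to $t$.
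\end{prop}

\begin{proof}
Suppose that there are counterexamples for a sequence of integers $Q\to\infty$. The data $q,t,m,c_i,\ce$ vary with $Q$, and all limits below are taken along this sequence. After passing to a subsequence, $l$ and the directions of the strips are constant. We take $l=3$. For smaller $l$ one omits the corresponding coordinates below, and local diffeomorphisms become submersions. Let $\sigma_i=1$ if the $i$th strip $S_i$ is horizontal, and $\sigma_i=-1$ if it is vertical.

\emph{The equations.} Write the points of $Z$ as $(u,a,z_2,z_3)$, and choose a further section $z_1(u)\in\tilde B_u$ through a general point of $\tilde B_0$. Choose a theta characteristic $\vartheta$ on the family, and a holomorphic function $\kappa:U\to\CC^h$ representing $\vartheta(-(h-1)b)$. Put
\[
x=\varphi(u,a),\qquad w_i=\sigma_i\big(\varphi(u,z_i)-\kappa\big),\qquad y_e=s\kappa+(st+e)x .
\]
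Then $y_e$ represents $T_e\otimes\vartheta^{-1}$. So $T_e$ is effective exactly when $\hat y_e$ lies on the theta divisor $\Theta_u\subset\TT$. Likewise $A_{S_i}\cong\co(z_i)$ exactly when $E_i=y_{c_i}-w_i$ has integral Betti coordinates.

Put $N=st+c_1$. When $e$ is a test content or one of the $c_i$, put
\[
\lambda_e=\frac{st+e}{N}=1+\frac{e-c_1}{N},\qquad \mu_e=s(\lambda_e-1).
\]
These contents satisfy $|e|\le st/Q$ and $|e|\le t+h\le2t$. Therefore $s/N\to0$, $\lambda_e\to1$ uniformly in $e$, and $|\mu_e|\le5$ for large $Q$. We may assume that $\mu_{c_2}$ and $\mu_{c_3}$ converge. The definitions give the identity
\begin{equation}\label{identity}
y_e-\lambda_eE_1=\lambda_ew_1-\mu_e\kappa .
\end{equation}
Let $\Phi_Q:Z\to\RR^{6h}$ consist of the Betti coordinates of the three functions
\[
\frac{E_1}{N}=x+\frac{s\kappa-w_1}{N},\qquad
E_i-\lambda_{c_i}E_1=\lambda_{c_i}w_1-w_i-\mu_{c_i}\kappa\quad(i=2,3).
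\]
The maps $\Phi_Q$ converge with their derivatives, uniformly on compact sets, to a map $\Phi$ of the kind considered in lemma \ref{betti}.

Choose a point $\zeta=(0,a,z_2,z_3)$ at which $\Phi$ is a local diffeomorphism, $a\ne b$ on $B_0$, and
\begin{equation}\label{general}
h^0\big(z_i+(h-1)a-b\big)=h^0\big(z_i+(h-1)b-a\big)=0\qquad(i=1,2,3).
\end{equation}
These conditions hold for general $z_i$ and $a$. For the first, note that $\omega(b-z_i)$ has $h-1$ independent sections, and no nonzero section vanishes to order $h-1$ at a general point. For the second, note that $h^0(z_i+(h-1)b)=1$ because $b$ is not a Weierstrass point.

\emph{A torsion point.} The set
\[
\Xi=\Theta_0-\hat w_1(\zeta)+[-5,5]\,\hat\kappa(\zeta)\subset\TT
\]
is compact. It has measure zero, because $\Theta_0$ has real codimension two. Choose $\rho>0$ so that the closed $\rho$-neighborhood $\Xi_\rho$ has measure less than $1/(2K)$.

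Let $v_0$ be a uniformly random $m$-torsion point of $\TT$, and for $e\in\ce$ consider
\[
\big(v_0,\ (c_1-c_2)v_0,\ (c_1-c_3)v_0,\ (e-c_1)v_0\big)\in\TT^4 .
\]
By the second hypothesis, every nontrivial character of $\TT^4$ whose coefficients lie in $[-Q,Q]$ has mean zero at this point. By Weyl's criterion its distribution tends to Haar measure, uniformly in $e$. Let $O\subset\TT^3$ be a small box around the image of $\Phi(\zeta)$. The probability that the first three entries lie in $O$ tends to $\operatorname{vol}(O)$. The probability that, in addition, $(e-c_1)v_0\in\Xi_\rho$ for some $e\in\ce$ has upper limit at most $\frac12\operatorname{vol}(O)$. Letting $O$ shrink slowly, we can choose $v_0$ for each large $Q$ so that
\begin{equation}\label{torsion}
\big(v_0,(c_1-c_2)v_0,(c_1-c_3)v_0\big)\to\Phi(\zeta)\ \text{ in }\TT^3,
\qquad (e-c_1)v_0\notin\Xi_\rho\ \text{ for all }e\in\ce .
\end{equation}

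\emph{Condition (B1).} Lift $v_0$ to $\RR^{2h}$ so that it tends to $\hat x(\zeta)$. Choose $v\in\frac1N\ZZ^{2h}$ within $1/N$ of it in each coordinate. Since $\lambda_e\to1$, we have $(e-c_1)(v-v_0)\to0$, uniformly over the test contents and the $c_i$. Put $n_1=Nv$, so that $\lambda_en_1=n_1+(e-c_1)v$. By (\ref{torsion}) there are $n_2,n_3\in\ZZ^{2h}$ with
\[
\big(n_1/N,\ n_2-\lambda_{c_2}n_1,\ n_3-\lambda_{c_3}n_1\big)\to\Phi(\zeta).
\]
By the inverse function theorem, for large $Q$ the left side equals $\Phi_Q(\zeta_Q)$ for points $\zeta_Q\to\zeta$ at which $\Phi_Q$ is a local diffeomorphism. This says that $\hat E_i(\zeta_Q)=n_i$. So $A_{S_i}\cong\co(z_i)$ for $i=1,2,3$ on the curve corresponding to $\zeta_Q$.

The map $(\hat E_1,\hat E_2,\hat E_3)$ differs from $\Phi_Q$ by an invertible linear map, so it too is a local diffeomorphism at $\zeta_Q$. When $b$ and $z_1$ are also allowed to vary, it becomes a submersion on a manifold of complex dimension $3h+2$. Its fiber is therefore a surface. Since $A_{S_i}$ determines $z_i$ continuously, this surface is locally the locus in $\cm_{h,2}$ where all $A_{S_i}$ are effective. Its codimension is $3h-3$, as required.

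\emph{Condition (B2).} For flanking contents this follows from (\ref{flank}) and (\ref{general}), since $\zeta_Q\to\zeta$. Let $e$ be any other test content. By (\ref{identity}), in $\TT$ we have
\[
\hat y_e(\zeta_Q)=(e-c_1)v+\lambda_e\hat w_1(\zeta_Q)-\mu_e\hat\kappa(\zeta_Q).
\]
Up to an error that tends to zero uniformly in $e$, this equals $(e-c_1)v_0+\hat w_1(\zeta)-\mu_e\hat\kappa(\zeta)$. By (\ref{torsion}) the latter point is at distance more than $\rho$ from $\Theta_0$. For small $u$, the divisor $\Theta_u$ lies within $\rho/2$ of $\Theta_0$. So for large $Q$ no such $T_e$ is effective. Thus $\zeta_Q$ gives a bridge, a contradiction.
\end{proof}

\section{Weierstrass points of low weight}\label{lowWeight}

Theorem \ref{low} needs only elliptic bridges and a few initial cases.

\begin{lemma}\label{base}
The following partitions are dimensionally proper.
\begin{enumerate}
\item In genus $2$: the partition $(2)$ for $q\ge3$, and $(1,1)$ for $q\ge4$.
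\item In genus $3$: the partition $(3)$ for $q=2$, and $(1,1,1)$ for $q=3$.
\item In genus $4$: the partition $(2,2)$ for $q=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case it is enough to exhibit a point of the given type and bound the local dimension from above. Write $K$ for a canonical divisor.

(1) Let $\eta$ be the class of $K-2p$. By (\ref{orders}), $P_1=2$ if and only if $q\eta=0$, and $P_2\ge1$ if and only if $(q-1)\eta=0$. So it suffices to show that for $n\ge3$ the locus where $n\eta=0\ne\eta$ is nonempty and has dimension at most $2$.

Let a bar denote the hyperelliptic involution, and let $x$ be a hyperelliptic coordinate with a pole at $p$. At a point of this locus there is a function $f$ with divisor $n(\bar p-p)$ and $f\bar f=1$. Then $F=(f+\bar f)/2$ is a polynomial of degree $n$ in $x$, and $F^2-1=((f-\bar f)/2)^2$ has exactly six roots of odd multiplicity. Conversely, any such polynomial gives a point of the locus, at infinity on the normalization of $y^2=F^2-1$. Since $F^2-1$ has at most $n+3$ distinct roots, at least $n-3$ of the $n-1$ zeros of $F'$ lie over $\pm1$. So $F$ has at most two other critical values, and by the Riemann existence theorem it depends on at most two moduli. To obtain an example, move two of the $n-1$ simple critical points of the Chebyshev polynomial off the fibers over $\pm1$.

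(2) Let $\Gamma=0$ be a smooth conic and $\ell=0$ its tangent line at $p$. For a general quadratic form $F$, the quartic $\ell^4+\Gamma F=0$ is smooth, by Bertini's theorem and inspection at $p$. On it $2K\sim8p$, and $p$ is not a flex. For $q=2$ the orders at $p$ are $0,1,2,3,4,8$, so the type is $(3)$. For $q=3$ they are $0,\dots,6,8,9,10$, because $3K-8p\sim K$ and $h^0(K+p)=3$; so the type is $(1,1,1)$. Conversely, each of these types forces $2K\sim8p$, so all nearby points of the same type arise in this way. The form $F$ has $6$ parameters, and the stabilizer of the pointed conic in $\mathrm{PGL}_3$ has dimension $2$. So the local dimension is at most $4$.

(3) Let $\Gamma\subset\PP^1\times\PP^1$ be a smooth curve of class $(1,2)$, and let $p\in\Gamma$ be a point where neither ruling is tangent. Since $H^1(\co(2,1))=0$, the curves of class $(3,3)$ that cut out $9p$ on $\Gamma$ form a family of dimension $6$. As in (2), its general member $C$ is smooth. Let $A$ and $A'$ be the pencils cut out by $\co(1,0)$ and $\co(0,1)$. Both are unramified at $p$, and $2K-9p\sim A$. Also $h^0(A+2p)=2+h^0(A'-2p)=2$. So the orders at $p$ are $0,\dots,6,9,10$, and the type is $(2,2)$.

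Conversely, type $(2,2)$ forces $2K-9p$ to be a $\fg^1_3$. On a nearby curve of this type we therefore have $9p\sim A+2A'$. This divisor is cut out by a curve of class $(1,2)$, since $H^1(\co(-2,-1))=0$. The pairs $(\Gamma,p)$ have $6$ parameters, as does the automorphism group of the quadric. So the local dimension is at most $6$.
\end{proof}

\begin{proof}[Proof of theorem \ref{low}]
Let $q=2$, and suppose that the type $P$ of $(C,p)$ has $k\ge g-1$ parts. By (\ref{orders}), $h^0(2K-(3g-2-k)p)=k$. By Riemann-Roch, $(3g-2-k)p-K$ is then equivalent to an effective divisor, of degree $g-k\le1$. If this divisor is a point $z$, then $z=p$, because $z$ is a base point of $|K+z|$. In either case $K\sim(2g-2)p$. Hence $P_1=g$ and $|P|>g$. This proves the first assertion.

For the second we use induction on $g$. The empty partition is dimensionally proper in every genus. If $q\ge4$, all partitions of size at most $2$ are dimensionally proper in genus $2$ by lemmas \ref{base} and \ref{shrink}, and lemma \ref{elliptic} gives the inductive step. If $q=3$, then $(3)$ and $(2,1)$ are obtained in genus $3$ from $(2)$ in genus $2$, and $(1,1,1)$ is given by lemma \ref{base}. With lemma \ref{shrink} this settles genus $3$, and the induction continues as before.

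If $q=2$, genus $3$ follows from lemmas \ref{base} and \ref{shrink}. Let $g\ge4$, and let $P$ be nonempty, with $|P|\le g$ and at most $g-2$ parts. Remove the last box of its last row. If the result has at most $g-3$ parts, apply the inductive hypothesis and lemma \ref{elliptic}. Otherwise $P$ has $g-2$ parts, all at least $2$. This forces $g=4$ and $P=(2,2)$, which is covered by lemma \ref{base}.
\end{proof}

\section{Weierstrass points of large weight}\label{highWeight}

It remains to build a large diagram in such a way that proposition \ref{three} applies at almost every step.

Fix positive integers $d,d'$. Let $\alpha=(\alpha_1,\dots,\alpha_d)$ and $\alpha'=(\alpha'_1,\dots,\alpha'_{d'})$ be weakly decreasing sequences of nonnegative integers. Start with the rectangle with $d$ rows and $d'$ columns, and append $\alpha_i$ boxes to row $i$ and $\alpha'_j$ boxes to column $j$. Call the resulting partition $[\alpha,\alpha']$. We refer to these $d+d'$ rows and columns as \emph{lines}, and to $\alpha_i$ and $\alpha'_j$ as their \emph{lengths}. The lines are ordered with rows $1,\dots,d$ first and columns $1,\dots,d'$ after them.

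Each line has two \emph{end boxes}: its last box, and the next box beyond it. Every addable or removable box of $[\alpha,\alpha']$ is an end box, with the possible exception of $(d+1,d'+1)$.

\begin{defn}
A \emph{phase of length $\ell$} passes from one partition of this form to another by adding $\ell$ boxes to each of at most three lines, called \emph{active}. Its \emph{stages} are obtained by adding instead $u_1\ge u_2\ge u_3$ boxes to the active lines, taken in order, with $0\le u_i\le\ell$. The phase is \emph{$m$-tame} if there is a set of at most $60$ residues modulo $m$ that contains the content of every addable or removable box of every stage, apart from the end boxes of the active lines.
\end{defn}

Every stage is a partition. Indeed, two consecutive active lines stay in order because the $u_i$ decrease, and any other two consecutive lines stay in order because they are in order at both ends of the phase.

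\begin{lemma}\label{cost}
For every $\eta>0$ there are an integer $Q\ge2$ and a prime $m$ such that the following holds for all $q\ge2$. Suppose that $P$ is dimensionally proper in genus $t\ge Q$, that $P'$ is obtained from $P$ by an $m$-tame phase of length $\ell$, and that $P'$ fits in a square of side $st/Q$. Then $P'$ is dimensionally proper in some genus between $t$ and $t+(1+\eta)\ell+36m$.
\end{lemma}

\begin{proof}
Choose $h$ as in section \ref{bridges} with $h/(h-1)\le1+\eta/2$. Let $Q$ be given by proposition \ref{three} for $K=60$. Choose a prime $m>Q$ such that $\theta=60(2Q+1)^4/m$ is at most $\eta/12$.

By lemma \ref{elliptic}, any single box can be added at a cost of $2$ in the genus. This settles the case $\ell<5m$. Otherwise, give the active lines head starts
\[
u_1\in[4m,5m),\qquad u_2\in[2m,3m),\qquad u_3\in[0,m).
\]
Then take $J=\lfloor(\ell-5m)/(h-1)\rfloor$ steps, each of which adds $h-1$ boxes to every active line. The head starts and the boxes left over at the end number at most $3(5m+h)\le18m$. We add these singly, at a cost of at most $36m$.

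The head starts differ by more than $h$, so the strips added in one step share no edges. The end boxes of the active lines contribute only flanking contents to the test contents of a step. So the first hypothesis of proposition \ref{three} holds for the set $\ce$ provided by tameness, which we may take to be nonempty. The hypotheses on squares also hold, because the genus only increases and the current partition is dimensionally proper. Call a step \emph{bad} if the second hypothesis fails.

Choose the head starts independently and uniformly at random. At any given step, the contents $c_i$ are then independent and uniform modulo $m$. Each nontrivial relation with coefficients in $[-Q,Q]$ holds with probability at most $1/m$, so the step is bad with probability at most $\theta$. Fix head starts for which at most $\theta J$ steps are bad.

A step that is not bad costs $h$, by propositions \ref{three} and \ref{glue}. A bad step costs at most $6(h-1)$, when its boxes are added singly. So the steps cost at most $Jh+6\theta J(h-1)\le(1+\eta)\ell$ in total.
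\end{proof}

Call a weakly decreasing sequence $\alpha$ \emph{$m$-aligned} if, whenever two consecutive entries satisfy $\alpha_i>\alpha_{i+1}$, we have $\alpha_i\equiv i$ and $\alpha_{i+1}\equiv i$ or $i+1$ modulo $m$.

\begin{lemma}\label{schedule}
Let $L$ be a positive integer. Suppose that $\alpha$ and $\alpha'$ are $m$-aligned, that each of their entries is at most $L$, and that the sum of all their entries is at most $3L$. Then $[\alpha,\alpha']$ can be obtained from the rectangle $[0,0]$ by at most $d+d'+4$ phases, all $m$-tame, of total length at most $L$.
\end{lemma}

We first show how this lemma finishes the argument.

\begin{proof}[Proof of theorem \ref{main}]
Take $Q$ and $m$ from lemma \ref{cost} with $\eta=\varepsilon/10$. Put $\delta=\varepsilon/(20Q)$, and let $r\ge48m/\varepsilon$ be a multiple of $m$. In what follows $g$ is large in terms of $\varepsilon$, and all estimates are uniform in $q$ and $P$.

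There is an integer $d$ with $g^{1/3}\le d\le g^{1/2}$ and $dP_d\le20g/\log g$, since otherwise the rows in this range would contain more than $3g$ boxes. Put $d'=\max(P_d,1)$. Then $dd'$ and $d+d'$ are both $o(g)$. The union of $P$ with the $d\times d'$ rectangle has the form $[\alpha,\alpha']$.

We enlarge $\alpha$ so that it becomes $m$-aligned. Divide the indices $i>r$ into consecutive groups of $m$, the last possibly shorter. Replace every entry in a group by the first entry of that group, rounded up to a multiple of $m$. This raises the sum by at most $3mg/r+md$, because these entries are at most $3g/r$ and their differences telescope. Then, for the indices $i\le r$ in decreasing order, replace $\alpha_i$ by the least integer congruent to $i$ that is at least $\alpha_i$ and at least the new value of the next entry. This raises each of these entries by at most $(r+1)m$. Do the same to $\alpha'$, and call the resulting partition $P^+$.

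The lines of $P^+$ have length at most $(1-\varepsilon)g+(r+1)m$, and their total length is at most $(3-7\varepsilon/8)g+o(g)$. So lemma \ref{schedule} applies with $L=\lfloor(1-\varepsilon/4)g\rfloor$. Moreover $P^+$ fits in a square of side $2\delta qg$, and $2\delta qg\le st/Q$ whenever $t\ge\varepsilon g/10$.

By lemma \ref{elliptic}, the rectangle $[0,0]$ is dimensionally proper in genus $\lceil\varepsilon g/10\rceil$. Starting there, apply lemma \ref{cost} to each phase in turn. We find that $P^+$ is dimensionally proper in some genus at most
\[
\frac{\varepsilon g}{10}+\Big(1+\frac{\varepsilon}{10}\Big)\Big(1-\frac\varepsilon4\Big)g+o(g)\le\Big(1-\frac{\varepsilon}{20}\Big)g+o(g)\le g .
\]
By lemmas \ref{elliptic} and \ref{shrink}, $P$ is dimensionally proper in genus $g$.
\end{proof}

\begin{proof}[Proof of lemma \ref{schedule}]
We take the diagram apart and then reverse the process. For $n=L,L-1,\dots,1$ we carry out one step, before which every length is at most $n$ and the total length is at most $3n$. Call a line \emph{critical} if its length equals $n$. There are at most three such lines. Remove one box from each critical line. Also remove one box from each of the last few nonempty non-critical lines, using enough of them to make three boxes in all, or all of them if there are too few.

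After this step every length is at most $n-1$. The total is at most $3(n-1)$, either because three boxes were removed or because at most two lines are nonempty. Both sequences are still weakly decreasing. Indeed, in each direction the critical lines come first and are strictly longer than the rest, and the other shortened lines are the last nonempty ones. So after $L$ steps we reach $[0,0]$.

A critical line stays critical. Cut the process whenever a line becomes empty or critical. This gives at most $d+d'+4$ periods, and in each the set of shortened lines is constant. Read backwards, these periods are the required phases.

It remains to check tameness. Call a line \emph{full} if it has its length in $[\alpha,\alpha']$. In a given period, a line that is active, or is neither full nor empty, must be critical or one of the last three nonempty non-critical lines. So there are at most six such lines. Call a line \emph{ordinary} if it has two neighbors in its own direction, all three are inactive, and either all three are full or all three are empty. In each direction the inactive empty lines come last. Hence at most $18+4+4=26$ lines are not ordinary: those within distance one of the six lines above, the first and last line in each direction, and two in each direction where the empty lines begin.

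The inactive lines among these $26$ have at most $52$ end boxes, which do not move during the phase. An ordinary empty line has no addable or removable end box. By alignment, an addable or removable end box of an ordinary full row has content $d'$ or $d'+1$ modulo $m$, and for an ordinary full column the content is $-d$ or $-d-1$. Together with the box $(d+1,d'+1)$, this accounts for at most $57$ residues.
\end{proof}

\end{document}
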